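\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CW}{\mathcal W}
\newcommand{\CA}{\mathcal A}
\newcommand{\CV}{\mathcal V}
\newcommand{\CH}{\mathcal H}
\newcommand{\CT}{\mathcal T}
\newcommand{\CS}{\mathcal S}
\newcommand{\SL}{\mathscr L}
\newcommand{\SH}{\mathscr H}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\uD}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\title{Helfrich minimisers of prescribed genus and the budding threshold}
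\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Helfrich energy is minimised among embedded surfaces of given area, volume, and genus. Smooth minimisers of exactly the prescribed genus are shown to exist below explicit energy thresholds. For isoperimetric ratio at least $1/2$ and an explicit interval of positive spontaneous curvatures, the threshold is the energy of two touching spheres, and it is optimal: the energy condition is also necessary, except possibly at one transition value. In this case minimisers of every genus exist, with no energy hypothesis, up to the neck closure condition known in physics. For spontaneous curvature of either sign and any size, they exist whenever the volume is close enough to its isoperimetric maximum. The thresholds result from bounds on the total mean curvature in terms of area, volume, and Willmore energy.
\end{abstract}
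\maketitle

\section{Introduction}
A lipid vesicle with more area than its volume requires may expel a small sphere which stays attached through a narrow neck. This is called \emph{budding}, see \cite{SBL}. In the model of Canham \cite{Canham} and Helfrich \cite{Helfrich}, the membrane is a surface $\Sigma\subset\R^3$ of given topology, area $\CA(\Sigma)$, and enclosed volume $\CV(\Sigma)$ which minimises
\begin{equation}\label{eq:expand}
\CH_{c_0}(\Sigma)\coloneqq\frac14\int_\Sigma|H-c_0n|^2\ud\mu=\CW(\Sigma)-\frac{c_0}2\CT(\Sigma)+\frac{c_0^2}4\CA(\Sigma).
\end{equation}
Here $c_0\in\R$ is the \emph{spontaneous curvature}, $H$ is the trace of the second fundamental form, $n$ is the inner unit normal, $\CW\coloneqq\CH_0$ is the \emph{Willmore energy}, and $\CT(\Sigma)\coloneqq\int_\Sigma\langle H,n\rangle\ud\mu$ is the \emph{total mean curvature}. Budding is one way in which a minimising sequence can degenerate. The sequence may also come into contact with itself, or lose handles.

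Throughout, a \emph{surface} is a compact connected $2$-dimensional $C^\infty$-submanifold of $\R^3$ without boundary, $g$ is a nonnegative integer, and $a_0,v_0>0$ have \emph{isoperimetric ratio} $\sigma\coloneqq36\pi v_0^2/a_0^3<1$. Let $\CS_g(a_0,v_0)$ be the set of surfaces of genus $g$, area $a_0$, and volume $v_0$, and let
\begin{equation}\label{eq:eta}
\eta_g=\eta_g(c_0,a_0,v_0)\coloneqq\inf\{\CH_{c_0}(\Sigma)\colon\Sigma\in\CS_g(a_0,v_0)\}.
\end{equation}
Scharrer \cite[Theorem 1.1]{Sch} obtained a minimiser among the surfaces of genus \emph{at most} $G$, provided $\min_{g\le G}\eta_g$ is less than
\begin{equation*}
\Lambda_0\coloneqq
\begin{cases}
4\pi\Bigl(1+\sqrt{1+\frac{|c_0|v_0}{8\pi^2C^2a_0}}\Bigr)&\text{for $c_0<0$},\\
8\pi-6c_0(4\pi^2v_0)^{1/3}&\text{for $c_0\ge0$},
\end{cases}
\end{equation*}
where the universal constant $C$ stems from a diameter bound. In this article the genus is prescribed and the threshold is raised. Define $r,s>0$ and, if $\sigma\ge1/2$, also $R\ge\rho>0$ and $\lambda_*$ by
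\begin{equation*}
\frac{a_0}{4\pi}=r^2+s^2=R^2+\rho^2,\qquad\frac{3v_0}{4\pi}=r^3=R^3+\rho^3,\qquad\lambda_*\coloneqq\frac2\rho+\frac2{3R-\rho}.
\end{equation*}
Thus $R$ and $\rho$ are the radii of the pair of balls with total area $a_0$ and total volume $v_0$.

\begin{theorem}\label{T}
The infimum \eqref{eq:eta} is attained in $\CS_g(a_0,v_0)$ if one of the following holds.
\begin{enumerate}[\upshape(1)]
\item\label{it:neg} $c_0\le0$ and $\eta_g<\pi(2-c_0r)^2+\pi(2+c_0s)_+^2$;\smallskip
\item\label{it:pos} $\sigma\ge1/2$, $0\le c_0\le\lambda_*$, and $\eta_g<\pi(2-c_0R)^2+\pi(2-c_0\rho)^2$;\smallskip
\item\label{it:CS} $c_0\ge0$ and $\eta_g<\bigl(\sqrt{8\pi}-\frac12c_0\sqrt{a_0}\bigr)_+^2$;\smallskip
\item\label{it:old} $\eta_g<\Lambda_0$.
\end{enumerate}
\end{theorem}

Case \eqref{it:old}, applied to the $g\le G$ with least $\eta_g$, gives back the theorem of \cite{Sch}. The threshold in \eqref{it:CS} was used by Rupp--Scharrer--Schlierf \cite{RSS} for the gradient flow. Those in \eqref{it:neg} and \eqref{it:pos} are new, and the latter is optimal in the following sense.

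\begin{theorem}\label{T:sharp}
Suppose $\sigma\ge1/2$. For every $g$ there exists $\lambda_g=\lambda_g(a_0,v_0)$ with
\begin{equation*}
\frac1R+\frac1\rho\le\lambda_g\le\lambda_*
\end{equation*}
such that the following hold.
\begin{enumerate}[\upshape(1)]
\item If $0\le c_0<\lambda_g$, then $\eta_g<\pi(2-c_0R)^2+\pi(2-c_0\rho)^2$, and $\eta_g$ is attained.
\item If $\lambda_g\le c_0\le\lambda_*$, then $\eta_g=\pi(2-c_0R)^2+\pi(2-c_0\rho)^2$.
\item If $\lambda_g<c_0<\lambda_*$ or $c_0=\lambda_*$, then $\eta_g$ is not attained.
\end{enumerate}
\end{theorem}

In particular, minimisers of every genus exist in the explicit range $0\le c_0<1/R+1/\rho$. Its endpoint is the \emph{neck closure condition}, found in physics by numerical and formal asymptotic methods \cite{SBL,FMRWZ}. For negative spontaneous curvature, the energy hypothesis can be removed for nearly spherical data.

\begin{theorem}\label{T:round}
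For every $g$ and every $0<\theta<1$ there exists $\sigma_0<1$ such that $\eta_g$ is attained whenever $\sigma>\sigma_0$ and $-\theta/s\le c_0\le0$. Moreover, given any $g$, $c_0\in\R$, and $a_0>0$, the infimum $\eta_g$ is attained for all $v_0$ with $\sigma$ sufficiently close to $1$.
\end{theorem}

\begin{remark*}
The gain over $\Lambda_0$ is not merely a better constant. Thin cylinders show that $C\ge1/(2\pi)$, whence $\Lambda_0\le8\pi+\pi|c_0|r/3$ for $c_0<0$. By \eqref{eq:Willmore} below, Condition \eqref{it:old} therefore never holds for $c_0r\le-1$. Neither does it hold for $c_0r\ge1$, where $\Lambda_0<0$. In Theorem \ref{T:round}, $c_0r$ is arbitrary.

The optimal threshold is not determined here for $c_0<0$, nor for $c_0>0$ and $\sigma<1/2$. For $-2/s\le c_0<0$, the one in \eqref{it:neg} falls short of the energy of two nested spheres by an amount that tends to zero as $\sigma\to1$, see Remark \ref{rem:neg}. Some hypothesis is needed for every value of $\sigma$, see Corollary \ref{cor:non}.
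\end{remark*}

For $c_0=0$, minimisers of every genus exist by \cite{Schygulla,KMR,SchNLA,MS23,KM}. For $c_0\ne0$, Mondino--Scharrer \cite{MS20} minimised among spherical bubble trees. Rupp--Scharrer \cite{RS} gave an energy condition for embedded spherical minimisers and asked for explicit ranges of the data in which minimisers exist. They also proved nonexistence for $g=0$, $\sigma=1/2$, $c_0=2/R$. Embedded minimisers of prescribed positive genus were known for $|c_0|$ below an implicit bound, see \cite{SchNLA} and the discussion in \cite{Sch}.

\subsection{Total mean curvature}
The threshold $\Lambda_0$ comes from the Li--Yau inequality of \cite{RS}. Here, the term $\CT$ in \eqref{eq:expand} is estimated instead. For real $q\ge q_0\coloneqq1/\sigma-1$, let $R_q\ge\rho_q>0$ be the solution of
\begin{equation}\label{eq:Rq}
R_q^2+q\rho_q^2=\frac{a_0}{4\pi},\qquad R_q^3+q\rho_q^3=\frac{3v_0}{4\pi},
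\end{equation}
and define
\begin{equation*}
m(q)\coloneqq\begin{cases}\sqrt{(1+q)a_0/(4\pi)}&\text{for $0\le q\le q_0$},\\R_q+q\rho_q&\text{for $q\ge q_0$}.\end{cases}
\end{equation*}

\begin{theorem}\label{T:tmc}
Suppose $\Sigma\in\CS_g(a_0,v_0)$ and $\CW(\Sigma)=4\pi(1+q)$. Then
\begin{equation}\label{eq:tmc}
r-s\sqrt q\le\frac{\CT(\Sigma)}{8\pi}<m(q).
\end{equation}
\end{theorem}

For integers $q\ge q_0$, the upper bound is the value taken by one sphere of radius $R_q$ together with $q$ buds of radius $\rho_q$. By \eqref{eq:expand}, the lower bound can be written as
\begin{equation}\label{eq:Willmore}
\CH_{c_0}(\Sigma)\ge\pi(2-c_0r)^2+\pi(2\sqrt q+c_0s)^2\qquad\text{for $c_0\le0$}.
\end{equation}
Hence, for $c_0\le0$, balls minimise $\CH_{c_0}$ at given volume.

The proof applies the normal map argument of Heintze--Karcher and Montiel--Ros \cite{MR} up to a suitable distance, and the isoperimetric inequality beyond it. Parallel sets were used in related ways by Ros \cite{Ros} for the Willmore energy in $\mathbb S^3$, and by Julin--Niinikoski \cite{JN} for almost constant mean curvature.

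\subsection{Prescribing the genus}
Below the thresholds, a minimising sequence converges with density one, but handles may still shrink to points. They are cut off, following the strategy of Simon \cite{Simon}, and glued back at a strictly smaller cost. The gluing is a variant of the connected sum of Bauer--Kuwert \cite{BK}, which was adapted to constraints in \cite{MS23,SW}. The idea of choosing the side of the gluing according to the sign of a total mean curvature is due to Scharrer--West \cite{SW}.

\section{Preliminaries}
This section lists the results quoted from the literature and provides two lemmas about the constraints. The second fundamental form is denoted by $A$, the Gauss curvature by $K$, and the $2$-dimensional density by $\Theta^2$. Open balls in $\R^3$ and discs in $\R^2$ are written $B_t(x)$ and $D_t(z)$, the centre being omitted if it is $0$. Points of $\R^3$ are written $(z,x_3)$ with $z=|z|e^{\mathrm i\vartheta}\in\R^2$.

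A \emph{weak embedding} is a bi-Lipschitz map $f\in W^{2,2}(M,\R^3)$ on a closed connected $2$-manifold $M$, oriented such that $\CV(f)=-\frac13\int_M\langle f,n\rangle\ud\mu>0$. Weak embeddings form an open subset of $W^{2,2}\cap W^{1,\infty}$ on which $\CA,\CV,\CT,\CW$ are smooth. Call $f$ \emph{nondegenerate} if the derivatives of $\CA$ and $\CV$ at $f$ are linearly independent on $C^\infty(M,\R^3)$.

\begin{enumerate}[(P1)]
\item The infimum $\beta_h$ of $\CW$ among surfaces of genus $h$ is attained, and $\beta_0=4\pi$. An inversion centred on a surface lowers its Willmore energy by $4\pi$. See \cite{Simon,BK}.
\item Suppose $0\in\Sigma_k\in\CS_g(a_0,v_0)$ and $\sup_k\CW(\Sigma_k)<\infty$. Then a subsequence converges as varifolds to an integral varifold with weight $\mu$, and in Hausdorff distance to $\spt\mu$. The limit is induced by finitely many branched conformal immersions \cite[Theorem 1]{CL}, so that $\Theta^2(\mu,x)$ is a positive integer for every $x\in\spt\mu$ \cite[Theorem 3.1]{KL}. Moreover, $4\pi\Theta^2(\mu,x)\le\liminf_k\CW(\Sigma_k)$ along the subsequence \cite[Appendix A]{KS}.
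\item If in addition $\limsup_k\CH_{c_0}(\Sigma_k)<\Lambda_0$, then $\Theta^2(\mu,\cdot)=1$ on $\spt\mu$. See \cite{Sch}, Remark 8.2 and the first paragraph of the proof of Corollary 8.1, which does not use minimality.
\item There exist $\eps_0>0$ and $C_0<\infty$ with the following property \cite[Theorem 1.1]{BZ}. If a surface $\Sigma$ containing $0$ satisfies $\SH^2(\Sigma\cap B_1)\le(1+\eps_0)\pi$ and $\int_{\Sigma\cap B_1}|A|^2\ud\mu\le\eps_0$, then there is a conformal $2$-bi-Lipschitz map $f\colon D_1\to\Sigma$ with $\Sigma\cap B_{1/2}\subset f(D_{3/4})$ and $\|f\|_{W^{2,2}}\le C_0$.
\item A conformal weak embedding is smooth if, for some $p_1,p_2\in\R$, it is critical for $\CH_{c_0}+p_1\CA+p_2\CV$ with respect to variations in $C^\infty(M,\R^3)$ \cite[Theorem 4.3]{MS20}.
\end{enumerate}

\begin{lemma}\label{lem:correct}
Suppose $U$ is an open part of a finite disjoint union of surfaces, and $\langle H,n\rangle$ is not constant on $U$. Then all changes of area and volume of sufficiently small size $\delta$ can be realised by normal variations of size $O(\delta)$ with fixed compact support in $U$. These change $\CH_{c_0}$ by $O(\delta)$.
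\end{lemma}

\begin{proof}
The derivative of $(\CA,\CV)$ in direction $\varphi n$ is $-(\int\varphi\langle H,n\rangle\ud\mu,\int\varphi\ud\mu)$. It is invertible on some $2$-dimensional subspace of $C_c^\infty(U)$, and the inverse function theorem applies.
\end{proof}

\begin{lemma}\label{lem:approx}
Suppose $f$ is a nondegenerate weak embedding of genus $g$, area $a_0$, and volume $v_0$. Then $\CH_{c_0}(f)\ge\eta_g$.
\end{lemma}

\begin{proof}
Mollify $f$ at scale $\eps$ in finitely many charts and patch with a partition of unity. The resulting smooth maps $f_\eps$ are uniformly Lipschitz, satisfy $|f_\eps-f|\le C\eps$, and converge to $f$ in $W^{2,2}$. For large fixed $\Lambda$, they are thus uniformly bi-Lipschitz on pairs of points at distance at least $\Lambda\eps$.

Any other pair lies in a coordinate disc $D$ of radius $C\Lambda\eps$. The $L^2$-norm of $\uD^2f$ on the doubled disc tends to zero with $\eps$, uniformly in $D$. The inequalities of Poincar\'e and Morrey therefore provide an affine map $\ell$ with $|f-\ell|=o(\eps)$ and $|\uD f_\eps-\uD\ell|=o(1)$ on $D$. By the first estimate $\ell$ is uniformly bi-Lipschitz, and by the second so is $f_\eps|_D$.

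Now choose smooth $\omega_1,\omega_2$ such that $t\mapsto(\CA,\CV)(f+t_1\omega_1+t_2\omega_2)$ is a diffeomorphism near $0\in\R^2$. For small $t$ and $\eps$, the maps $f_\eps+t_1\omega_1+t_2\omega_2$ are smooth, uniformly bi-Lipschitz embeddings. Their area, volume, and energy converge as $\eps\to0$, uniformly in $t$. By degree theory, they satisfy both constraints for some $t=t(\eps)\to0$.
\end{proof}

\section{Bounds on the total mean curvature}
The aim of this section is Theorem \ref{T:tmc}, together with the concavity properties of $m$ needed later (Lemma \ref{lem:m}).

First note that, with $x=R_q/\rho_q\ge1$, solving \eqref{eq:Rq} amounts to solving
\begin{equation}\label{eq:x}
\sigma=\frac{(x^3+q)^2}{(x^2+q)^3}.
\end{equation}
The right hand side is strictly decreasing in $q$. As a function of $x$ it increases from $1/(1+q)$ to $1$, with positive derivative for $x>1$. Hence $R_q,\rho_q$ are well defined and continuous for $q\ge q_0$, smooth for $q>q_0$, and equal only for $q=q_0$. In particular $m$ is continuous. If $\sigma\ge1/2$, then $R=R_1$ and $\rho=\rho_1$.

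\begin{lemma}\label{lem:parallel}
Suppose $\Sigma\in\CS_g(a_0,v_0)$ and $Q(t)\coloneqq a_0-t\CT(\Sigma)+t^2\CW(\Sigma)$. Then, for all $\tau>0$,
\begin{equation}\label{eq:parallel}
Q(-\tau)\ge4\pi(r+\tau)^2,\qquad v_0<\int_0^\tau Q(t)\ud t+\frac{Q(\tau)^{3/2}}{6\sqrt\pi}.
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be the signed distance from $\Sigma$, positive inside, and let $\kappa_1,\kappa_2$ be the principal curvatures with respect to $n$. If $d(y)=t$ and $x\in\Sigma$ is a point nearest to $y$, then $y=x+tn(x)$ and $1-t\kappa_i(x)\ge0$ for $i=1,2$. The area formula yields
\begin{equation}\label{eq:level}
\SH^2(\{d=t\})\le\int_{\{t\kappa_1\le1,\,t\kappa_2\le1\}}(1-t\kappa_1)(1-t\kappa_2)\ud\mu\le\int_\Sigma\Bigl(1-t\,\frac{\kappa_1+\kappa_2}2\Bigr)^2\ud\mu=Q(t).
\end{equation}
Since $\sigma<1$, there is a nonumbilic point, so the second inequality is strict for small $t>0$. The boundary of the bounded open set $\{d>t\}$ lies in $\{d=t\}$. Thus, by the isoperimetric inequality,
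\begin{equation}\label{eq:iso}
\SL^3(\{d>t\})\le\frac{Q(t)^{3/2}}{6\sqrt\pi}\qquad\text{for all $t\in\R$}.
\end{equation}
The Brunn--Minkowski inequality gives $\SL^3(\{d>-\tau\})\ge\frac{4\pi}3(r+\tau)^3$, which proves the first claim. The second follows from \eqref{eq:level}, \eqref{eq:iso}, and the coarea formula
\[v_0=\int_0^\tau\SH^2(\{d=t\})\ud t+\SL^3(\{d>\tau\}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tmc}]
As $\Sigma$ is not a round sphere, $q>0$. The first inequality in \eqref{eq:parallel} reads
\[s^2+2\tau\Bigl(\frac{\CT(\Sigma)}{8\pi}-r\Bigr)+q\tau^2\ge0,\]
and $\tau=s/\sqrt q$ gives the lower bound.

For $q\le q_0$, the upper bound is the Cauchy--Schwarz inequality, which is strict by Alexandrov's theorem. Suppose $q>q_0$ and $\CT(\Sigma)\ge8\pi m(q)$. Then
\[Q(t)\le4\pi\bigl[(R_q-t)^2+q(\rho_q-t)^2\bigr]\qquad\text{for all $t\ge0$},\]
and the second inequality in \eqref{eq:parallel} with $\tau=\rho_q$ leads to the contradiction
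\[v_0<\frac{4\pi}3\bigl[R_q^3-(R_q-\rho_q)^3+q\rho_q^3\bigr]+\frac{4\pi}3(R_q-\rho_q)^3=v_0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:m}\leavevmode
\begin{enumerate}[\upshape(1)]
\item\label{it:m1} If $\sigma\ge1/2$, then $m(q)\le m(1)+(q-1)/\lambda_*$ for all $q\ge0$.
\item\label{it:m2} For any $\sigma$, one has $0<m'(j)\to0$ as $j\to\infty$. If $j$ is large, then $m(q)\le m(j)+m'(j)(q-j)$ for all $q\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q>q_0$, differentiation of \eqref{eq:Rq} gives
\[R_q'=\frac{\rho_q^3}{6R_q(R_q-\rho_q)},\qquad q\rho_q'=-\frac{\rho_q(3R_q-2\rho_q)}{6(R_q-\rho_q)},\]
and therefore
\[m'(q)=\frac{\rho_q(3R_q-\rho_q)}{6R_q},\qquad m''(q)=\frac{\rho_q}{36R_q(R_q-\rho_q)}\Bigl(\frac{\rho_q^4}{R_q^2}-\frac{(3R_q-2\rho_q)^2}q\Bigr).\]
Since $3R_q-2\rho_q\ge R_q$, it follows that $m''(q)\le0$ whenever $q\le x^4$, where $x=R_q/\rho_q$.

For $q=x^2$, the right hand side of \eqref{eq:x} equals $(x+1)^2/(8x^2)\le1/2$. So $\sigma\ge1/2$ forces $q\le x^2\le x^4$, and $m$ is concave on $[q_0,\infty)$. It is also concave on $[0,q_0]$, and at $q_0$ its derivative drops from $\rho_{q_0}/2$ to $\rho_{q_0}/3$. Thus $m$ is concave. Its right derivative at $1$ is $1/\lambda_*$, which proves \eqref{it:m1}.

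For any $\sigma$, \eqref{eq:Rq} implies $\rho_q\to0$, $R_q\to r$, and $q\rho_q^2\to s^2$ as $q\to\infty$. Hence $m'(q)\to0$, and $m$ is concave on some interval $[q_1,\infty)$. The tangent line at $j>q_1$ has positive slope, and its value at $0$ is $m(j)-jm'(j)\ge j\rho_j/2\to\infty$. For large $j$, it thus lies above $m$ on $[0,q_1]$ as well.
\end{proof}

\section{Example surfaces}
Two families of comparison surfaces are constructed in this section. The first opens necks between touching spheres (Lemma \ref{lem:neck}), and the second attaches handles (Lemma \ref{lem:handle}). For $c_0=0$, spheres joined by several catenoids were used in \cite{KM,SW}.

Fix a smooth radial function $\zeta\colon\R^2\to[0,1]$ with $\zeta=1$ on $D_1$ and compact support in $D_2$. The graph of a function $u$ has area element $1+O(|\uD u|^2)$, and its scalar mean curvature with respect to the upward normal is $\Delta u+O(|\uD u|^2|\uD^2u|)$.

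\begin{lemma}[Necks]\label{lem:neck}
For each integer $N\ge1$ there exists $C_N<\infty$ with the following property. Suppose $k_1>0$, $k_2\ne0$, $k_1+k_2>0$, and $t>0$. Let $S$ consist of two tangent spheres of radii $1/k_1$ and $1/|k_2|$. If $k_2>0$, they are taken to bound two disjoint balls. If $k_2<0$, they are nested and bound the region between them. Then there exist surfaces $\Sigma_\alpha$ of genus $N-1$ such that, as $\alpha\to0+$,
\begin{gather*}
\CW(\Sigma_\alpha)\le8\pi+\bigl(C_N-2\pi Nt(k_1+k_2)\bigr)\alpha^2+o(\alpha^2),\\
\CT(\Sigma_\alpha)=\CT(S)-4\pi Nt\sgn(k_2)\alpha^2+o(\alpha^2),\\
\CA(\Sigma_\alpha)=\CA(S)+o(\alpha^2),\qquad\CV(\Sigma_\alpha)=\CV(S)+o(\alpha^2).
\end{gather*}
Outside a ball of radius $O(\alpha)$, $\Sigma_\alpha$ agrees with small translates of the two spheres. For fixed $N,t$ and bounded $k_1,k_2$, the error terms are uniform and $\Sigma_\alpha$ depends continuously on $k_1,k_2$.
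\end{lemma}

\begin{proof}
Dilate $S$ by $1/(t\alpha)$. After a rigid motion, the part of the dilated spheres in the cylinder $Z\coloneqq D_3\times(-1,1)$ consists of the graphs of $u_1$ and $-u_2$, where $u_i=\alpha tk_i|z|^2/2+O(\alpha^3)$ in $C^2$.

Let $z_1,\dots,z_N$ be the solutions of $z^N=2^{-N}$, and $G(z)\coloneqq\sum_j\log|z-z_j|$. The function
\[h_{ij}(z)\coloneqq G(z)+tk_i|z|^2/2-\log|z-z_j|\]
is smooth near $z_j$. By symmetry, $b_i\coloneqq h_{ij}(z_j)$ does not depend on $j$. For large $l$, choose a smooth logarithmic cut-off function $\chi$ supported in $D_{e^{-l}}$, equal to $1$ on $D_{e^{-2l}}$, with $0\le\chi\le1$ and $|z||\uD\chi|+|z|^2|\uD^2\chi|\le C/l$. Let
\[e_i(z)\coloneqq-\sum_j\chi(z-z_j)\bigl(h_{ij}(z)-b_i\bigr),\qquad w_i\coloneqq tk_i|z|^2/2+\zeta G+e_i.\]
Since $|h_{ij}-b_i|\le C|z-z_j|$, one has $\|\Delta e_i\|_{L^2}^2=O(1/l)$. Fix $l$ such that this is at most $1$.

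Then $w_i=\log|z-z_j|+b_i$ on $D_{2\delta}(z_j)$ for some $\delta>0$. Moreover, $\Delta(\zeta G+e_i)=\psi_i+2\pi\sum_j\delta_{z_j}$ with a smooth function $\psi_i$ whose $L^2$-norm is bounded in terms of $N$ alone. As $\zeta G+e_i$ has compact support, $\int\psi_i=-2\pi N$. Away from the points $z_j$ one has $\Delta w_i=2tk_i+\psi_i$. With this pointwise Laplacian,
\begin{equation}\label{eq:neck}
\int_{D_3}(\Delta w_i-2tk_i)=-2\pi N,\qquad\int_{D_3}\bigl((\Delta w_i)^2-(2tk_i)^2\bigr)=\|\psi_i\|_{L^2}^2-8\pi Ntk_i.
\end{equation}

Move the two spheres apart vertically by the distances $d_i\coloneqq\alpha(\log(2/\alpha)-b_i)$, and replace $u_i+d_i$ with
\[\tilde u_i\coloneqq u_i+d_i+\alpha(\zeta G+e_i)=d_i+\alpha w_i+O(\alpha^3).\]
On $\{\delta\le|z-z_j|\le2\delta\}$, this function differs from $\alpha\arcosh(|z-z_j|/\alpha)$ by $O(\alpha^3)$ in $C^2$. Interpolate there with a fixed cut-off function, and join the graphs of $\tilde u_1$ and $-\tilde u_2$ over each $D_\delta(z_j)$ by the catenoid of waist radius $\alpha$. Since $d_i/\alpha\to\infty$, the result is embedded for small $\alpha$. It has genus $N-1$. Let $\Sigma_\alpha$ be its dilation by $t\alpha$.

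Over the discs $D_\delta(z_j)$, both the mean curvature and $\Delta w_i$ vanish. Hence, by \eqref{eq:neck}, the modification changes $\CW$ by
\[\frac{\alpha^2}4\sum_{i=1,2}\bigl(\|\psi_i\|_{L^2}^2-8\pi Ntk_i\bigr)+o(\alpha^2).\]
The inner normals point away from the gap between the graphs if $k_2>0$, and into it if $k_2<0$. So $\CT$ changes by $-4\pi N\sgn(k_2)\alpha+o(\alpha)$ before the final dilation. Apart from the translations, only $Z$ is affected, where the area changes by $o(1)$ and the volume by $O(1)$. The claimed expansions follow by scaling. For bounded $k_i$ the same $l$ can be used, which gives the last assertion.
\end{proof}

\begin{cor}\label{cor:pair}
If $\sigma\ge1/2$, then $\eta_g\le\pi(2-c_0R)^2+\pi(2-c_0\rho)^2$ for all $c_0\in\R$. The inequality is strict for $c_0<1/R+1/\rho$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:neck} with $N=g+1$, $k_1=1/R$, $k_2=1/\rho$. By \eqref{eq:expand},
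\[\CH_{c_0}(\Sigma_\alpha)\le\CH_{c_0}(S)+\Bigl(C_N-2\pi Nt\Bigl(\frac1R+\frac1\rho-c_0\Bigr)\Bigr)\alpha^2+o(\alpha^2).\]
If $c_0<1/R+1/\rho$, the coefficient of $\alpha^2$ is negative for large $t$. It remains to restore the constraints at a cost of $o(\alpha^2)$. For $R>\rho$, this is done by Lemma \ref{lem:correct}.

For $R=\rho$, consider variations $\tau\varphi n$ of $S$ with $\int_S\varphi\ud\mu=0$. The first derivatives of $\CA,\CV,\CT,\CW$ at $\tau=0$ vanish, and the second derivative of $\log(\CA^3/\CV^2)$ is
\[\frac3{a_0}\int_S|\nabla\varphi|^2-\frac2{R^2}\varphi^2\ud\mu.\]
This is negative if $\varphi$ is $1$ on one sphere and $-1$ on the other, and positive for spherical harmonics of degree $2$. By density in $W^{1,2}$, both signs also occur for smooth $\varphi$ of mean zero that vanish near the contact point. Hence a variation of $\Sigma_\alpha$ with $\tau=o(\alpha)$ restores the isoperimetric ratio, and a dilation by $1+o(\alpha^2)$ then restores the area. Both steps change the energy by $o(\alpha^2)$.
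\end{proof}

\begin{lemma}[Handles]\label{lem:handle}
Suppose $\Sigma\in\CS_g(a_0,v_0)$, $c_0\in\R$, and $h\ge1$. Then
\[\eta_{g+h}<\CH_{c_0}(\Sigma)+\beta_h-4\pi.\]
In particular, $\eta_{g+h}\le\eta_g+\beta_h-4\pi$ for all $h\ge0$.
\end{lemma}

\begin{proof}
After a rigid motion, $0$ is a nonumbilic point of $\Sigma$ with $n(0)=(0,0,1)$, and near $0$ the surface is the graph of
\[u=P+O(|z|^3),\qquad P=|z|^2(p'+p\cos2\vartheta),\qquad p>0.\]
Invert a surface of genus $h$ and Willmore energy $\beta_h$ at one of its nonumbilic points. The resulting complete surface $M$ has $\CW(M)=\beta_h-4\pi$ by (P1). By Taylor expansion at the centre of inversion, after a rigid motion, $M$ coincides outside a compact set with the graph of
\[u^*=Y+\phi,\qquad Y=b\cos2\vartheta,\qquad b>0,\qquad|\uD^j\phi|\le C|z|^{-1-j}\quad\text{for $j=0,1,2$}.\]
Orient $M$ such that the normal points upwards on this graph. Since $\Delta Y=-4b|z|^{-2}\cos2\vartheta$ has mean zero on circles, the total mean curvature of $M\cap\{|z|<L\}$ has a limit $T^*$ as $L\to\infty$. Reflection in the horizontal plane, followed by a rotation through $\pi/2$, preserves $Y$ and reverses the sign of $T^*$. One may thus assume $c_0T^*\ge0$.

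Let $t>2$ and $\xi(z)\coloneqq1-\zeta(tz)$. Dilate $\Sigma$ by $1/(t\alpha)$ and remove its part in $D_2\times(-1,1)$. Insert $(\alpha M)\cap\{|z|\le1/t\}$ and, over $\Omega\coloneqq\{1/t<|z|<2\}$, the graph of
\[\zeta(z)\,\alpha u^*(z/\alpha)+\xi(z)\,\frac{u(t\alpha z)}{t\alpha}=\alpha(\zeta Y+t\xi P)+O(\alpha^2)\qquad\text{in $C^2(\Omega)$}.\]
For small $\alpha$, dilating back gives a surface $\Sigma_\alpha$ of genus $g+h$. It satisfies $\CW(\Sigma_\alpha)=\CW(\Sigma)+\CW(M)+\frac14I\alpha^2+o(\alpha^2)$, where
\[I\coloneqq\int_\Omega\bigl(\Delta(\zeta Y)+t\Delta(\xi P)\bigr)^2-\int_{\{|z|>1/t\}}(\Delta Y)^2-t^2\int_{D_2}(\Delta P)^2.\]

The terms of $I$ that are quadratic in $Y$ add up to a number independent of $t$. Those quadratic in $P$ are bounded, because $\Delta(\xi P)$ is bounded uniformly in $t$ and equals $\Delta P$ outside $D_{2/t}$. In the mixed term, the radial part of $P$ drops out on integration over $\vartheta$. Both $P^\circ\coloneqq p|z|^2\cos2\vartheta$ and $\Delta Y$ are harmonic. So the remaining integrand is supported in $\{1/t\le|z|\le2/t\}$, and Green's formula gives
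\[\int_\Omega\Delta(\zeta Y)\Delta(\xi P^\circ)=\int_{\partial D_{2/t}}\bigl(\Delta Y\,\partial_{|z|}P^\circ-P^\circ\,\partial_{|z|}\Delta Y\bigr)=-16\pi bp.\]
Thus $I\le C-32\pi bpt$, and $t$ can be fixed such that $I<0$.

Next, $\int_\Omega\Delta(\zeta Y)=0$ and $\int_\Omega\Delta(\xi P)=\int_{D_2}\Delta P$, so that $\CT(\Sigma_\alpha)=\CT(\Sigma)+tT^*\alpha^2+o(\alpha^2)$. As in Lemma \ref{lem:neck}, area and volume change by $o(\alpha^2)$. Since $c_0T^*\ge0$,
\[\CH_{c_0}(\Sigma_\alpha)\le\CH_{c_0}(\Sigma)+\beta_h-4\pi+\tfrac14I\alpha^2+o(\alpha^2).\]
By Alexandrov's theorem, $\Sigma$ does not have constant mean curvature. Hence Lemma \ref{lem:correct}, applied away from $0$, restores the constraints at a cost of $o(\alpha^2)$.
\end{proof}

\section{Compactness}
It is shown here that points of higher density are the only obstruction to the existence of a minimiser of prescribed genus.

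\begin{prop}\label{prop:compact}
Suppose $\Sigma_k\in\CS_g(a_0,v_0)$ converges as in \textup{(P2)}, $\CH_{c_0}(\Sigma_k)\to\eta_g$, and $\Theta^2(\mu,\cdot)=1$ on $\spt\mu$. Then $\spt\mu$ belongs to $\CS_g(a_0,v_0)$ and has energy $\eta_g$.
\end{prop}

\begin{proof}
Subsequences are taken without further mention. By the Gauss--Bonnet theorem, the measures $|A_k|^2\mu_k$ are bounded, so they converge to a finite measure $\nu$. Let $y_1,\dots,y_l$ be the points with $\nu(\{y_i\})\ge\eps_0$, where $\eps_0$ is as in (P4).

\emph{Step 1: A good curve around $y=y_i$.} Since the density at $y$ is one, the tangent cones of the limit at $y$ are planes of multiplicity one \cite{Allard}. A diagonal argument yields $t_k\to0$ with the following two properties. After a rotation, $\tilde\Sigma_k\coloneqq(\Sigma_k-y)/t_k$ converges to $\{x_3=0\}$, both as varifolds and locally in Hausdorff distance. The integrals of $|A|^2$ over $\tilde\Sigma_k\cap B_1$ and over $\tilde\Sigma_k\cap B_3$ both tend to $\nu(\{y\})$. On $S_k\coloneqq\tilde\Sigma_k\cap\{1<|z|<2,\,|x_3|<1\}$, it follows that
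\begin{equation}\label{eq:annulus}
\int_{S_k}|A|+|A|^2+(1-n_3^2)\ud\SH^2\to0,\qquad\int_{S_k}\frac1{|z|}\ud\SH^2\to2\pi.
\end{equation}

Let $J\le1$ be the length of the gradient of $|z|$ along $S_k$. For almost all $\varrho\in(1,2)$, the slice $\gamma_\varrho\coloneqq S_k\cap\{|z|=\varrho\}$ is a transversal intersection consisting of $N(\varrho)$ closed curves. As $\tilde\Sigma_k$ is connected, $N(\varrho)\ge1$. Since $J$ is the sine of the angle of intersection, the curvature of $\gamma_\varrho$ is at most $(|A|+1/\varrho)/J$. By Fenchel's theorem,
\begin{equation}\label{eq:Fenchel}
2\pi N(\varrho)\le\int_{\gamma_\varrho}\frac{|A|+1/\varrho}J\ud\SH^1.
\end{equation}
The coarea formula and \eqref{eq:annulus} give $\int_1^2N(\varrho)\ud\varrho\le1+o(1)$. Therefore one can choose $\varrho=\varrho_k$ with
\[N(\varrho)=1,\qquad\int_{\gamma_\varrho}\frac{|A|+|A|^2+(1-n_3^2)}J\ud\SH^1\to0.\]

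By \eqref{eq:Fenchel}, $\int_{\gamma_\varrho}J^{-1}\ge2\pi-o(1)$. So $1-n_3^2=o(1)$ at some point of $\gamma_\varrho$, and then on all of $\gamma_\varrho$ because $\int_{\gamma_\varrho}|A|\to0$. Consequently, $\gamma_\varrho$ projects onto $\partial D_\varrho$ as a covering, which has degree one as $\gamma_\varrho$ is embedded in the cylinder. Near $\gamma_\varrho$, the surface $\tilde\Sigma_k$ is thus the graph of a smooth function $u$ with
\[\sup_{\partial D_\varrho}\bigl(|u|+|\uD u|\bigr)+\|\uD^2u\|_{L^2(\partial D_\varrho)}\to0.\]

\emph{Step 2: Cutting.} The Fourier coefficients $p_j$ of $u$ and $b_j$ of $\partial_{|z|}u$ on $\partial D_\varrho$ satisfy $\sum_j(1+j^4)|p_j|^2+(1+j^2)|b_j|^2\to0$. Let $\tau\coloneqq|z|-\varrho$, fix $\chi\in C_c^\infty((-\frac12,\frac12))$ equal to $1$ near $0$, and define
\[w(z)\coloneqq\chi(\tau)\sum_{j\in\mathbb Z}\bigl(p_j(1+|j\tau|)+b_j\tau\bigr)e^{-|j\tau|}e^{\mathrm ij\vartheta}.\]
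Then $w$ is of class $C^{1,1}$, agrees with $u$ to first order on $\partial D_\varrho$, and tends to zero in $C^1$ and in $W^{2,2}$.

Let $P_k\coloneqq\tilde\Sigma_k\cap(D_\varrho\times(-1,1))$. Both $P_k$ and its complement in $\tilde\Sigma_k$ are connected, since they are bounded by a single curve. One may assume that the genus $h_i$ of $P_k$ does not depend on $k$. The union of $P_k$ with the graph of $w$ over $\R^2\setminus D_\varrho$ is embedded, and is a plane outside a compact set. Smoothing it and inverting at a point not on it, one obtains from (P1) that
\[\CW(P_k)\ge\beta_{h_i}-4\pi-o(1).\]

Now replace $P_k$ in $\tilde\Sigma_k$ with the graph of $w$ over $D_\varrho$, smooth the seam, and scale back. Doing so at each $y_i$ results in surfaces $\Sigma_k'$ of genus $g'\coloneqq g-\sum_ih_i$ with the same limit as $\Sigma_k$. The pieces removed and inserted have vanishing area and diameter, and bounded Willmore energy. Hence $\CA$, $\CV$, and $\CT$ change by $o(1)$, and
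\begin{equation}\label{eq:cut}
\limsup_{k\to\infty}\CH_{c_0}(\Sigma_k')+\sum_{i=1}^l(\beta_{h_i}-4\pi)\le\eta_g.
\end{equation}
The measures $|A_k'|^2\mu_k'$ converge to $\nu-\sum_i\nu(\{y_i\})\delta_{y_i}$, all of whose atoms are smaller than $\eps_0$.

\emph{Step 3: The limit.} Near each point of $\Sigma\coloneqq\spt\mu$, (P4) now applies to $\Sigma_k'$ at a scale independent of $k$. Orient the resulting charts $f_k$ by the inner normals $n_k$. They converge uniformly, weakly in $W^{2,2}$, and strongly in $W^{1,2}$ to a conformal bi-Lipschitz chart $f$ of $\Sigma$. Its normal $n$ satisfies $n_k\mu_k'\to n\mu$, so it does not depend on the chart. The transition maps are thus orientation preserving and conformal, hence holomorphic. This turns the compact connected set $\Sigma$ into a Riemann surface whose inclusion $\iota$ into $\R^3$ is conformal, bi-Lipschitz, and of class $W^{2,2}$.

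For $\varphi\in C_c^\infty(\R^3)$ with support in a ball covered by such a chart,
\begin{align*}
\int\varphi\langle H_k,n_k\rangle\ud\mu_k'&=\int(\varphi\circ f_k)\langle\Delta f_k,n_k\circ f_k\rangle\ud\SL^2,\\
\int\varphi K_k\ud\mu_k'&=\int\bigl\langle\nabla(\varphi\circ f_k),\nabla\log|\partial_1f_k|\bigr\rangle\ud\SL^2.
\end{align*}
Each right hand side pairs a weakly convergent sequence in $L^2$ with a strongly convergent one, so it converges to the same expression for $f$. By a partition of unity and the Gauss--Bonnet theorem, $\CT(\Sigma_k')\to\CT(\iota)$ and $\Sigma$ has genus $g'$. Area and volume converge as well, so $\iota$ is a weak embedding with area $a_0$ and volume $v_0$. Finally, $\Delta f_k/|\partial_1f_k|$ converges weakly in $L^2$, whence $\CW(\iota)\le\liminf_k\CW(\Sigma_k')$. From \eqref{eq:cut} and Lemma \ref{lem:handle} one obtains
\begin{equation}\label{eq:chain}
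\CH_{c_0}(\iota)+\sum_{i=1}^l(\beta_{h_i}-4\pi)\le\eta_g\le\eta_{g'}+\sum_{i=1}^l(\beta_{h_i}-4\pi).
\end{equation}

\emph{Step 4: Regularity and genus.} If $\iota$ were degenerate, its mean curvature would be constant. It would then be smooth by elliptic regularity, and a round sphere by Alexandrov's theorem, contrary to $\sigma<1$. So $\iota$ and all nearby weak embeddings are nondegenerate. By \eqref{eq:chain}, $\CH_{c_0}(\iota)\le\eta_{g'}$, and Lemma \ref{lem:approx} shows that $\iota$ is a constrained local minimiser. The Lagrange multiplier rule and (P5) imply $\Sigma\in\CS_{g'}(a_0,v_0)$.

If, say, $h_1\ge1$, then the strict inequality in Lemma \ref{lem:handle} gives
\[\eta_g\le\eta_{g'+h_1}+\sum_{i=2}^l(\beta_{h_i}-4\pi)<\CH_{c_0}(\Sigma)+\sum_{i=1}^l(\beta_{h_i}-4\pi),\]
which contradicts \eqref{eq:chain}. Hence $g'=g$ and $\CH_{c_0}(\Sigma)=\eta_g$.
\end{proof}

\section{Existence and nonexistence of minimisers}
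The preceding sections are now combined to prove Theorems \ref{T}--\ref{T:round}. For $q\ge0$ let
\begin{equation*}
F(q)\coloneqq\begin{cases}\pi(2-c_0r)^2+\pi(2\sqrt q+c_0s)^2&\text{for $c_0\le0$},\\4\pi(1+q)-4\pi c_0m(q)+\frac14c_0^2a_0&\text{for $c_0\ge0$}.\end{cases}
\end{equation*}
By \eqref{eq:expand} and Theorem \ref{T:tmc}, every $\Sigma\in\CS_g(a_0,v_0)$ with $\CW(\Sigma)=4\pi(1+q)$ satisfies
\begin{equation}\label{eq:F}
\CH_{c_0}(\Sigma)\ge F(q),\qquad\text{with strict inequality if $c_0>0$}.
\end{equation}
For $c_0\ge0$ and $q\ge q_0$, one has $F(q)=\pi(2-c_0R_q)^2+q\pi(2-c_0\rho_q)^2$.

\begin{proof}[Proof of Theorem \ref{T}]
Let $\Sigma_k$ be a minimising sequence with $0\in\Sigma_k$. Since $\CW\le2\CH_{c_0}+c_0^2\CA/2$, one may assume that $\CW(\Sigma_k)\to4\pi(1+\bar q)$ and that $\Sigma_k$ converges as in (P2). By Proposition \ref{prop:compact}, it suffices to show that the limit has density one. In Case \eqref{it:old}, this is (P3).

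In the other cases, the threshold is at most $\inf_{q\ge1}F(q)$. This is clear for \eqref{it:neg}. For \eqref{it:pos}, Lemma \ref{lem:m}\eqref{it:m1} gives
\begin{equation}\label{eq:F1}
F(q)-F(1)\ge4\pi(q-1)(1-c_0/\lambda_*)\qquad\text{for all $q\ge0$}.
\end{equation}
For \eqref{it:CS}, the Cauchy--Schwarz inequality gives $m(q)^2\le(1+q)a_0/(4\pi)$, and therefore $F(q)\ge\bigl(\sqrt{4\pi(1+q)}-\frac12c_0\sqrt{a_0}\bigr)^2$.

Since $F(\bar q)\le\eta_g$ by \eqref{eq:F}, it follows that $\bar q<1$. By (P2), the density on $\spt\mu$ is then a positive integer less than $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
For $\Sigma\in\CS_g(a_0,v_0)$, the function
\[\ell_\Sigma(c)\coloneqq\CH_c(\Sigma)-\pi(2-cR)^2-\pi(2-c\rho)^2\]
is affine in $c$. Hence $\phi\coloneqq\inf_\Sigma\ell_\Sigma$ is a finite concave function on $\R$. By Corollary \ref{cor:pair}, $\phi\le0$, and $\phi(c)<0$ for $c<1/R+1/\rho$. By \eqref{eq:F} and \eqref{eq:F1},
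\begin{equation}\label{eq:star}
\ell_\Sigma(\lambda_*)>0\qquad\text{for all $\Sigma\in\CS_g(a_0,v_0)$}.
\end{equation}
So $\phi(\lambda_*)=0$, and there is no minimiser for $c_0=\lambda_*$.

The set $\{\phi=0\}$ is a closed interval. Let $\lambda_g$ be its left endpoint. The first two statements then follow from Theorem \ref{T}\eqref{it:pos}. If $\Sigma$ were a minimiser for some $\lambda_g<c_0<\lambda_*$, then $\ell_\Sigma$ would be nonnegative on $[\lambda_g,\lambda_*]$ with an interior zero. It would thus vanish identically, contrary to \eqref{eq:star}.
\end{proof}

\begin{remark}
For $\sigma=1/2$, the two spheres have zero energy at $c_0=2/R$. Hence $\lambda_g=2/R$ for all $g$, and by Alexandrov's theorem there is no minimiser at this value. Within $0\le c_0\le3/R$, a minimiser of genus $g$ therefore exists if and only if $c_0<2/R$.
\end{remark}

\begin{cor}\label{cor:non}
For all $a_0,v_0$ with $\sigma<1$, there exist arbitrarily large $c_0$ such that $\eta_g$ is not attained for any $g$.
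\end{cor}

\begin{proof}
Let $j>q_0$ be a large integer and $c_0\coloneqq1/m'(j)$. By Lemma \ref{lem:m}\eqref{it:m2}, $F$ is minimal at $j$. So $\CH_{c_0}>F(j)$ on $\CS_g(a_0,v_0)$ by \eqref{eq:F}. Arrange one sphere of radius $R_j$ and $j$ spheres of radius $\rho_j$ in a straight chain. Carry out the construction of Lemma \ref{lem:neck} with $N=g+1$ at one contact point and with $N=1$ at the others. Since $R_j>\rho_j$, Lemma \ref{lem:correct} restores the constraints, and letting $\alpha\to0$ shows $\eta_g\le F(j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:round}]
Let $N=g+1$, and fix $t$ with $2\pi Nt(1-\theta)\ge C_N+1$. For $L\ge2$, let $\Sigma_{\alpha,L}$ be the surface of Lemma \ref{lem:neck} for $k_1=1$ and $k_2=-1/L$. The numbers $r,s$ defined by its own area and volume satisfy
\[r=L+O(L^{-2}),\qquad s=1+o(\alpha^2)+O(L^{-1}),\]
where $o(\alpha^2)$ is uniform in $L$. Moreover, $\CT(\Sigma_{\alpha,L})=8\pi(L-1)+4\pi Nt\alpha^2+o(\alpha^2)$. For $-\theta/s\le c_0\le0$, the energy of $\Sigma_{\alpha,L}$ minus the threshold in Theorem \ref{T}\eqref{it:neg} equals
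\[\CW(\Sigma_{\alpha,L})-8\pi+\frac{|c_0|}2\bigl(\CT(\Sigma_{\alpha,L})-8\pi(r-s)\bigr)\le-\alpha^2+o(\alpha^2)+O(L^{-1}).\]
This is negative for some fixed small $\alpha$ and all $L\ge L_0$. The isoperimetric ratio of $\Sigma_{\alpha,L}$ is less than $1$, continuous in $L$, and tends to $1$. It thus takes all values in some interval $(\sigma_0,1)$. The energy, the threshold, and $c_0s$ are unchanged if the surface is dilated and $c_0$ is divided by the same factor. So Theorem \ref{T} proves the first statement.

For fixed $a_0$, both $s$ and $\rho$ tend to zero as $\sigma\to1$. The second statement therefore follows from the first if $c_0\le0$, and from Theorem \ref{T:sharp} if $c_0>0$.
\end{proof}

\begin{remark}\label{rem:neg}
Suppose $-2/s\le c_0\le0$, so that the threshold in Theorem \ref{T}\eqref{it:neg} equals $8\pi+4\pi|c_0|(r-s)+c_0^2a_0/4$.
\begin{enumerate}[(1)]
\item Consider the cylinder of radius $b$ and length $l$, closed by two hemispheres, with area $a_0$ and volume $v_0$. It has $\CW=4\pi+\pi l/(2b)$ and $\CT=8\pi b+2\pi l$. By Lemma \ref{lem:handle}, a minimiser of genus $g$ exists as soon as
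\[|c_0|\Bigl(b+\frac l4+s-r\Bigr)<2-\frac{\beta_g}{4\pi}-\frac l{8b}.\]
\item Consider two nested tangent spheres of radii $R'>\rho'$ with area $a_0$ and volume $v_0$, that is, $R'^2+\rho'^2=r^2+s^2$ and $R'^3-\rho'^3=r^3$. By Lemmas \ref{lem:neck} and \ref{lem:correct}, they are a limit of members of $\CS_g(a_0,v_0)$ with converging energy. Hence no threshold above their energy can rule out degeneration. From $\rho'\le s$ and $R'^2\le r^2+2\rho'^3/(3r)$ one infers $R'-r\le s^3/(3r^2)$ and $s-\rho'\le s^2/(3r)$. Their energy thus exceeds the threshold by
\[4\pi|c_0|(R'-r+s-\rho')\le\frac{8\pi}3\Bigl(\frac sr+\frac{s^2}{r^2}\Bigr),\]
which tends to zero as $\sigma\to1$.
\end{enumerate}
\end{remark}

\end{document}
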